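\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Eventual concavity of the heat flow in the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all $F$-concavities that the heat flow eventually acquires from every nonnegative, bounded, compactly supported initial function, and all those that it acquires from at least one. No regularity of $F$ and no condition at the edge of the support are assumed. In particular, we disprove a conjecture of Ishige, Salani, and Takatsu: the flow of a generic smooth, radial, log-concave function with compact support is never $1/2$-log-concave. We also obtain the sharp waiting time for $\beta$-log-concavity, a criterion for a given initial function, and the exact threshold for data comparable to characteristic functions of smooth domains.
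\end{abstract}

\section{Introduction}
We study the shape at large times of the solution
\[
(e^{t\Delta}\phi)(x)=(4\pi t)^{-n/2}\int_{\R^n}e^{-\frac{|x-y|^2}{4t}}\phi(y)\,dy
\]
of the heat equation in $\R^n$, $n\ge1$. The initial function belongs to the class $\cL$ of bounded measurable functions $\phi\ge0$ with compact support and $M_\phi:=\int\phi\,dy>0$. Lee and V\'azquez \cite{LV} showed that $e^{t\Delta}\phi$ becomes log-concave in finite time. See \cite{BP} for data without compact support and \cite{LZ} for the Fisher--KPP equation. Following Ishige \cite{I}, we ask which stronger concavities are acquired by
\[
U_d[\phi](x,t):=(4\pi t)^d(e^{t\Delta}\phi)(x),\qquad\text{and we write}\quad\gamma:=\frac n2-d.
\]

\subsection{$F$-concavity and earlier results}
We use the terminology of \cite{I,IST2}.

\begin{definition}
A function $F:[0,a)\to[-\infty,\infty)$ is \emph{admissible} if it is strictly increasing, continuous in $(0,a)$, and $F(0)=-\infty$. A function $f:\R^n\to[0,a)$ is \emph{$F$-concave} if $F(f)$ is concave. We call $U_d[\phi]$ \emph{eventually $F$-concave} if $U_d[\phi](\cdot,t)$ is $F$-concave for all large $t$.
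\end{definition}

The two main examples have $a=1$.
\begin{itemize}
\item[(E1)] \emph{$\beta$-log-concavity} corresponds to $\Psi_\beta(\tau):=-(-\log\tau)^\beta$, $\beta>0$. The heat flow preserves it for $\beta=1$ \cite{BL} and, more generally, for $\beta\in[1/2,1]$ \cite{IST1}.
\item[(E2)] \emph{Hot-concavity} corresponds to the inverse $H$ of $h(z):=(4\pi)^{-1/2}\int_{-\infty}^ze^{-\zeta^2/4}\,d\zeta$. It is the strongest $F$-concavity on $[0,1)$ that the heat flow preserves \cite{IST2}.
\end{itemize}
Ishige, Salani, and Takatsu \cite[Theorem~3.3]{IST1} proved that $e^{t\Delta}\phi$ is eventually $\beta$-log-concave for all $\phi\in\cL$ and $\beta\in(1/2,1]$. Directly after that theorem they conjectured the same for $\beta=1/2$ (their exponent is $\alpha=1/\beta$). Ishige \cite{I} posed two more general questions.
\begin{itemize}
\item[(Q)] Is every $F$-concavity preserved by the heat flow eventually acquired from every $\phi\in\cL$?
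\item[(Q')] Which $F$-concavities are eventually acquired from the data in $\cL$?
\end{itemize}
For $a=\infty$ and $d\ge n/2$, question (Q') is answered in \cite[Theorems~1.4 and 1.5]{I}. If $d<n/2$, only small values of $U_d[\phi]$ matter, and if $d>n/2$, then $a=\infty$ is forced. We therefore assume $a<\infty$ and $d\le n/2$ from now on.

Set $G(r):=-F(ae^{-r})$ for $r>0$. For $F\in C^2$ with $F'>0$, the results of \cite{I} are expressed through $-rG''(r)/G'(r)$. We extend this index to every admissible $F$. With $P_\kappa(r):=\int_1^r\rho^{-\kappa}\,d\rho$, let
\begin{gather*}
\kappa_F(r):=\inf\{\kappa\in\R: G\circ P_\kappa^{-1}\text{ is convex near }P_\kappa(r)\}\in[-\infty,\infty],\\
\kappa_F^*:=\limsup_{r\to\infty}\kappa_F(r),\qquad \sigma_F(r):=r\Big(\kappa_F(r)-\frac12\Big).
\end{gather*}
In the smooth case $(G\circ P_\kappa^{-1})'(P_\kappa(r))=r^\kappa G'(r)$, so that $\kappa_F=-rG''/G'$. We have
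\begin{equation}\label{examples}
\kappa_{\Psi_\beta}\equiv1-\beta,\qquad \sigma_H(r)=\frac14\log(4\pi r)-\frac34+o(1)\quad\text{as }r\to\infty
\end{equation}
(see Section~2.1).

For smooth $F$ and $d<n/2$, \cite[Theorem~1.2]{I} gives eventual $F$-concavity for all $\phi\in\cL$ if $\kappa_F^*<1/2$, and for no $\phi\in\cL$ if $\kappa_F^*>1/2$. Both $1/2$-log-concavity and hot-concavity lie in the critical case $\kappa_F^*=1/2$. That case is treated in \cite[Theorem~1.6]{I}, but only for a subclass $\cL_A$ defined by a moment condition (A) at the edge of the support. For instance, if $d<(n-1)/2$, the characterization in $\cL_A$ is that $\sigma_F(r)-\frac14\log r$ be bounded above at infinity.

\subsection{Main results in the class $\cL$}
Our first theorem removes both condition (A) and the smoothness of $F$. The resulting characterization differs from the one in $\cL_A$.

\begin{theorem}\label{T1}
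Let $F$ be admissible on $[0,a)$.
\begin{itemize}
\item[\rm(1)] Let $d<n/2$. Then $U_d[\phi]$ is eventually $F$-concave for all $\phi\in\cL$ if and only if $\kappa_F^*<1/2$.
\item[\rm(2)] Let $d=n/2$. Then $U_d[\phi]$ is eventually $F$-concave for all $\phi\in\cL$ with $M_\phi<a$ if and only if $\kappa_F^*<1/2$ and $\kappa_F\le1/2$ in $(0,\infty)$.
\item[\rm(3)] Let $d\le n/2$. Then $U_d[\phi]$ is eventually $F$-concave for some $\phi\in\cL$ if and only if
\begin{equation}\label{some}
\limsup_{r\to\infty}\Big(\sigma_F(r)-\frac\gamma2\log r\Big)<\infty.
\end{equation}
\end{itemize}
\end{theorem}

For smooth $F$, the sufficiency in (1) and (2) and the necessity of $\kappa_F\le1/2$ in (2) are due to Ishige \cite[Theorems~1.2 and 1.3]{I}.

Failure in the critical case is typical, even for very regular data. Let $\cX$ be either the set of $\phi\in\cL\cap C^\infty(\R^n)$ supported in $\overline{B(0,1)}$ with $M_\phi<a$, or its subset of radial log-concave functions. With the $C^\infty$ topology, $\cX$ is a relatively open part of a closed subset of a Fr\'echet space, hence a Baire space. ``Generic'' means belonging to a dense $G_\delta$ subset.

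\begin{theorem}\label{T2}
Let $F$ be admissible on $[0,a)$ and $d\le n/2$.
\begin{itemize}
\item[\rm(1)] If $\kappa_F^*\ge1/2$, then for generic $\phi\in\cX$ none of the functions $U_d[\phi](\cdot,j)$, $j=1,2,\dots$, is $F$-concave.
\item[\rm(2)] If $\liminf_{r\to\infty}\kappa_F(r)\ge1/2$, then for generic $\phi\in\cX$ none of the functions $\lambda e^{t\Delta}\phi$, $\lambda>0$, $t>0$, is $F$-concave.
\end{itemize}
\end{theorem}

By \eqref{examples}, assertion (2) applies to $\Psi_{1/2}$ and to $H$. Hence \emph{the conjecture of \cite{IST1} is false, and the answer to \textup{(Q)} is negative, in every dimension}. The following table lists the data for which $U_d[\phi]$ is eventually $F$-concave.
\begin{center}\small
\begin{tabular}{|c||c|c|c|}\hline
 & $\kappa_F^*<1/2$ & $\kappa_F^*=1/2$ and \eqref{some} holds & \eqref{some} fails\\\hline\hline
$2d<n$ & all & some, but generically not & none\\\hline
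$2d=n$, $M_\phi<a$ & some; all iff $\kappa_F\le1/2$ & some, but generically not & none\\\hline
\end{tabular}
\end{center}
What does hold for all data is an exponent that approaches $1/2$ at the exact rate $R^2/4t$.

\begin{theorem}\label{T3}
Let $\beta\in(1/2,1]$, $\lambda\in(0,1)$, and $R,t>0$. The function $\lambda e^{t\Delta}\phi/\|e^{t\Delta}\phi\|_{L^\infty}$ is $\beta$-log-concave for every $\phi\in\cL$ supported in $\overline{B(0,R)}$ if and only if $t\ge R^2/(4\beta-2)$.
\end{theorem}

For $\beta=1$ this is the known time $R^2/2$ (see \cite{BGMZ,LV}).

\subsection{Main results for given initial data}
For $\phi\in\cL$ and $k\in\R^n$, set
\begin{gather*}
\Lambda(k):=\log\int e^{\ip ky}a^{-1}\phi(y)\,dy,\qquad d\mu_k:=e^{\ip ky-\Lambda(k)}a^{-1}\phi(y)\,dy,\\
E(k):=\ip k{\nabla\Lambda(k)}-\Lambda(k),\qquad V(k):=\ip{\nabla^2\Lambda(k)k}k,\qquad D(k):=E(k)-\tfrac12V(k).
\end{gather*}
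Thus $E(k)$ is the entropy of $\mu_k$ relative to $a^{-1}\phi\,dy$, and $V(k)$ is the variance of $\ip ky$ under $\mu_k$. Both are invariant under translations of $\phi$. Condition (A) bounds the second moment under $\mu_k$ of $\max_{z\in\operatorname{supp}\phi}\ip k{z-y}$, so it implies that $V$ is bounded. For $\theta>0$, define
\[
\Theta(\theta):=\liminf_{t\to\infty,\ t|k|^2\to\infty}\Big[\gamma\log(4\pi t)+E(k)-\theta V(k)-2\sigma_F(t|k|^2)\Big].
\]

\begin{theorem}\label{T4}
Let $F$ be admissible on $[0,a)$, $d<n/2$, and $\phi\in\cL$.
\begin{itemize}
\item[\rm(1)] If $\Theta(\theta)>0$ for some $\theta>1/2$, then $U_d[\phi]$ is eventually $F$-concave. If $\Theta(\theta)<0$ for some $\theta<1/2$, then it is not.
\item[\rm(2)] Both implications hold with $\theta=1/2$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] $V$ is bounded;
\item[\rm(b)] $n=1$ or $\phi$ is radial, and $\liminf_{r\to\infty}r^{-1/2}\sigma_F(r)>-\infty$.
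\end{itemize}
\item[\rm(3)] If $n\ge2$ and $F=\Psi_{1/2}$, there is $\phi\in\cL$ with $\Theta(1/2)=\infty$ such that $U_d[\phi]$ is not eventually $F$-concave.
\end{itemize}
\end{theorem}

Replacing $\phi$ by $\lambda\phi$ lowers $\Theta$ by $\log\lambda$. In the cases of (2), which include all of $\cL_A$, the critical amplitude is therefore $\lambda=e^{\Theta(1/2)}$. We do not decide what happens at that amplitude, nor in the borderline situation left by (1) outside these cases. By (3), the value $\theta=1/2$ cannot be allowed in general.

\begin{corollary}\label{C1}
Let $a=1$, $d<n/2$, and $\phi\in\cL$. In \textup{(1)} and \textup{(2)} assume that $n=1$ or that $\phi$ is radial.
\begin{itemize}
\item[\rm(1)] $U_d[\phi]$ is eventually $1/2$-log-concave if and only if $\inf_kD(k)>-\infty$.
\item[\rm(2)] Put $D_*:=\inf_{k\ne0}(D(k)-\log|k|)$. If $2d<n-1$, then $U_d[\phi]$ is eventually hot-concave if and only if $D_*>-\infty$. If $2d=n-1$, it is so when $D_*>-3/2$ and is not when $D_*<-3/2$.
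\item[\rm(3)] If $2d>n-1$, then $U_d[\phi]$ is not eventually hot-concave.
\end{itemize}
\end{corollary}

Finally, let $\cL_S$ consist of those $\phi\in\cL$ for which $C^{-1}\chi_\Omega\le\phi\le C\chi_\Omega$ a.e.\ for some $C\ge1$ and some bounded smooth open set $\Omega$.

\begin{theorem}\label{T5}
Let $n\ge2$, $d<n/2$, and let $F$ be admissible on $[0,a)$. Then $U_d[\phi]$ is eventually $F$-concave for all $\phi\in\cL_S$ if and only if
\begin{equation}\label{smooth}
\limsup_{r\to\infty}\frac{\sigma_F(r)}{(\log r)^2}<-\frac{(n-1)^2}{256}.
\end{equation}
There is a bounded smooth domain $\Omega$ such that $\chi_\Omega$ is a counterexample whenever \eqref{smooth} fails.
\end{theorem}

\begin{remark}
These results correct two statements in the arXiv version of \cite{I}. They do not affect the characterizations in \cite[Theorem~1.6 (2)--(4)]{I}, and our proofs use no result of \cite{I}.
\begin{itemize}
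\item[(1)] It is stated there that $\cL_S\subset\cL_A$. By Theorem~\ref{T5} and Theorem~\ref{T4} (2)(a), applied to $F=\Psi_{1/2}$, this fails for $n\ge2$. The constant in the proof of \cite[Lemma~2.10]{I} depends on the direction.
\item[(2)] By \eqref{examples}, $\sigma_H$ is unbounded above. Hence the bound on $\sigma_F$ in \cite[Theorem~1.6 (1)]{I} fails for hot-concavity, and so does \cite[Corollary~1.2 (1), (2)]{I} when $2d\ge n-1$. For example, let $n=1$ and $\phi=2\chi_{(0,1)}$. Then $D(k)-\log|k|\to-3/2-\log2$ as $|k|\to\infty$, so $e^{t\Delta}\phi$ is not eventually hot-concave.
\end{itemize}
\end{remark}

As in \cite{I}, the proofs examine $-\log U_d[\phi]$ in the region $|x|\gg t$. Its Hessian is governed by the covariance of a tilted measure (see \cite{BGMZ,BP}). This covariance is large where two separated parts of $\phi$ contribute equally, and we produce infinitely many such places by arbitrarily small perturbations. Brigati and Pedrotti \cite{BP} showed that, without compact support, even log-concavity may never appear. For given data, we compare the Hessian condition with the time-independent function $D$, with an error uniform in $x$.

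Section~2 contains the pointwise criteria and this comparison. Theorems~\ref{T1}--\ref{T3} are proved in Section~3, and the remaining results in Section~4.

\section{Preliminaries}
Replacing $F$ by $F(a\,\cdot)$ and $\phi$ by $\phi/a$, we assume $a=1$. We write $C$ and $c$ for positive constants that may change from line to line, and $\partial_i=\partial/\partial x_i$. A positive function $e^{-v}$ is $F$-concave exactly when $v>0$ and $G(v)$ is convex.

\subsection{The index $\kappa_F$}
For $\kappa'>\kappa$, the function $P_\kappa\circ P_{\kappa'}^{-1}$ is convex. Since $G$ is increasing, $G\circ P_{\kappa}^{-1}$ is therefore convex near $P_{\kappa}(r)$ for every real $\kappa>\kappa_F(r)$.

\begin{lemma}\label{L1}
Let $v$ be positive and $C^2$ near $x\in\R^n$.
\begin{itemize}
\item[\rm(1)] If $G(v)$ is convex near $x$ and $\partial_\xi v(x)\ne0$, then $\kappa_F(v)\le v\,\partial_\xi^2v/(\partial_\xi v)^2$ at $x$.
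\item[\rm(2)] If $v\nabla^2v-\kappa\nabla v\otimes\nabla v$ is positive definite at $x$ for some real $\kappa>\kappa_F(v(x))$, then $G(v)$ is convex near $x$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\nabla^2P_\kappa(v)=v^{-\kappa-1}(v\nabla^2v-\kappa\nabla v\otimes\nabla v)$. In (2), $G(v)$ is thus locally an increasing convex function of the convex function $P_\kappa(v)$.

In (1), we may assume $\partial_\xi v(x)>0$. Let $\kappa$ exceed the right-hand side. Then $q(\tau):=P_\kappa(v(x+\tau\xi))$ is increasing and concave near $0$, so $q^{-1}$ is convex. Near $q(0)$, the function $G\circ P_\kappa^{-1}$ is obtained by inserting $q^{-1}$ into the increasing convex function $\tau\mapsto G(v(x+\tau\xi))$. Hence it is convex, and $\kappa_F(v(x))\le\kappa$.
\end{proof}

Let us verify \eqref{examples}. For $\Psi_\beta$ we have $G(r)=r^\beta$. For $H$, put $r(z):=-\log h(-z)$. Then $G(r(z))=z$, so $\kappa_H(r(z))=rr''/(r')^2$, and $r''=r'(r'-z/2)$. The expansion $\int_z^\infty e^{-\zeta^2/4}d\zeta=e^{-z^2/4}(2z^{-1}-4z^{-3}+24z^{-5}+O(z^{-7}))$ gives, as $z\to\infty$,
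\[
r=\frac{z^2}4+\log(\sqrt\pi z)+o(1),\qquad r'=\frac z2+\frac1z-\frac4{z^3}+O(z^{-5}).
\]
Therefore $\kappa_H=\frac12+(2\log(\sqrt\pi z)-3+o(1))z^{-2}$, and \eqref{examples} follows.

\subsection{Estimates of $-\log U_d[\phi]$}
Let $\phi\in\cL$ be supported in $\overline{B(0,R)}$, and set
\[
s:=\frac1{2t},\qquad A(t):=\gamma\log(4\pi t),\qquad v(x,t):=-\log U_d[\phi](x,t).
\]
Let $\mu_{x,t}$ be the probability measure proportional to $e^{-s|x-y|^2/2}\phi(y)\,dy$, with mean $m$ and covariance matrix $\Sigma$. Differentiation gives the standard formulas
\begin{equation}\label{hess}
p:=\nabla v=s(x-m),\qquad\nabla^2v=s(I-s\Sigma),\qquad0\le\Sigma\le R^2I.
\end{equation}
Since $\nabla^2v\le sI$, we have $v(x-p/s,t)\le v(x,t)-t|p|^2$. This yields the Hamilton-type estimate (cf.\ \cite{Ha})
\begin{equation}\label{ham}
v-t|p|^2\ge\min_xv(x,t)\ge A(t)-\log M_\phi.
\end{equation}

Let $t\ge R^2$. Then $\frac s2I\le\nabla^2v\le sI$, so the equation $\nabla v(x,t)=k$ has a unique solution $x(t,k)$, which is continuous in $(t,k)$. Define
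\begin{gather*}
Q:=\tfrac12\ip{(\nabla^2v)^{-1}p}p,\qquad N:=v-Q,\\
\cE:=v-A(t)-t|p|^2,\qquad\cV:=\ip{\Sigma(I-s\Sigma)^{-1}p}p.
\end{gather*}
By \eqref{hess} and \eqref{ham},
\begin{equation}\label{QN}
Q=t|p|^2+\tfrac12\cV\le\frac{v-A(t)+\log M_\phi}{1-sR^2},\qquad N=A(t)+\cE-\tfrac12\cV.
\end{equation}

Suppose that $\R^n$ is split into two sets of $\mu_{x,t}$-measure $1/2$, and let $w$ be the difference of the two conditional means. Then $\Sigma\ge\frac14w\otimes w$. The map $\Sigma\mapsto\Sigma(I-s\Sigma)^{-1}=s^{-1}((I-s\Sigma)^{-1}-I)$ is monotone, so
\begin{equation}\label{two}
\cV\ge\frac{\ip pw^2}{4-s|w|^2}.
\end{equation}

\begin{lemma}\label{L2}
Let $t\ge R^2$ and $v(\cdot,t)>0$.
\begin{itemize}
\item[\rm(1)] If $U_d[\phi](\cdot,t)$ is $F$-concave, then wherever $p\ne0$,
\[
2\kappa_F(v)\le\frac vQ,\qquad\text{that is,}\qquad2\sigma_F(v)\le\frac{vN}{v-N}=N+\frac{N^2}Q.
\]
\item[\rm(2)] $U_d[\phi](\cdot,t)$ is $F$-concave if at each point either $2\kappa Q<v$ for some real $\kappa>\kappa_F(v)$, or $2\sigma_F(v)<N$.
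\end{itemize}
\end{lemma}
\begin{proof}
For (1), use Lemma~\ref{L1} (1) with $\xi=(\nabla^2v)^{-1}p$, for which $\partial_\xi v=\partial_\xi^2v=2Q$.

For (2), the Cauchy--Schwarz inequality gives $p\otimes p\le2Q\nabla^2v$. Thus Lemma~\ref{L1} (2) applies under the first alternative. Under the second, choose $\kappa$ with $\kappa_F(v)<\kappa<(v+N)/2v$. Then either $Q=0$ or $2\kappa Q<(v^2-N^2)/v\le v$, so the first alternative holds.
\end{proof}

Write $m_k:=\nabla\Lambda(k)$ and $\Sigma_k:=\nabla^2\Lambda(k)$ for the mean and covariance of $\mu_k$, and set
\[
B(k):=\int\ip k{y-m_k}^2\big(|y-m_k|^2+\operatorname{tr}\Sigma_k\big)\,d\mu_k(y).
\]
Since $V\le|k|^2\operatorname{tr}\Sigma_k$ and $\phi$ has compact support,
\begin{equation}\label{BV}
V(k)^2\le|k|^2B(k),\qquad B(k)\le CV(k),\qquad|E(k)|\le C(1+|k|).
\end{equation}

\begin{lemma}\label{L3}
Let $t\ge R^2$. Then $e^{-1}\mu_p\le\mu_{x,t}\le e\mu_p$. Moreover, with $C$ independent of $(x,t)$,
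\begin{gather*}
|\cE-\ip pm+\Lambda(p)|\le1,\qquad|\cE|\le C(1+|p|),\\
|\cE-E(p)|\le\frac Ct\big(1+\sqrt{B(p)}\big),\qquad|\cV-V(p)|\le\frac CtB(p).
\end{gather*}
In particular, $|N-A(t)-D(p)|\le C(1+B(p))/t$.
\end{lemma}
\begin{proof}
We have $\frac s2|x-y|^2=t|p|^2-\ip p{y-m}+\frac s2|y-m|^2$. Setting $Z:=\int e^{-s|y-m|^2/2}d\mu_p$ and $f:=Z^{-1}e^{-s|y-m|^2/2}$, we obtain
\[
d\mu_{x,t}=f\,d\mu_p,\qquad\cE=\ip pm-\Lambda(p)-\log Z.
\]
On the support of $\phi$, $\frac s2|y-m|^2\le R^2/t\le1$. Hence $|\log Z|\le R^2/t$ and $e^{-1}\le f\le e$. This proves the comparison of the measures and the first two estimates.

Put $Y:=y-m_p$ and $\tau:=\operatorname{tr}\Sigma_p$. Then $\Sigma\le e\Sigma_p$ and $|m-m_p|^2\le e\tau$, whence $|f-1|\le Cs(|Y|^2+\tau)$. By the Cauchy--Schwarz inequality,
\[
|\ip p{m-m_p}|=\Big|\int\ip pY(f-1)\,d\mu_p\Big|\le Cs\sqrt{B(p)},
\]
which gives the third estimate. Finally,
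\begin{gather*}
|\ip{\Sigma p}p-V(p)|\le\int\ip pY^2|f-1|\,d\mu_p+\ip p{m-m_p}^2\le CsB(p),\\
0\le\cV-\ip{\Sigma p}p\le2s\|\Sigma\|\ip{\Sigma p}p\le Cs\tau V(p)\le CsB(p).\qedhere
\end{gather*}
\end{proof}

\subsection{Radial examples}
\begin{lemma}\label{L4}
Let $\omega$ be positive and nondecreasing on $(0,1]$, with $\omega(z)\le C\omega(z/2)$. Let $\phi(y)=\omega(1-|y|)$ in $B(0,1)$ and $\phi=0$ elsewhere. Then $V$ is bounded. For $|k|\ge1$ we have $\int(|k|-\ip ky)^2d\mu_k\le C$, and both $|k|-\Lambda(k)$ and $E(k)$ equal
\[
\frac{n+1}2\log|k|-\log\omega(1/|k|)+O(1).
\]
\end{lemma}
\begin{proof}
Let $M(z):=\int_{\{y_1>1-z\}}\phi\,dy$. For $z\le1$, the cap $B(0,1)\cap\{y_1>1-z\}$ and its intersection with $B(0,1-z/2)$ both have volume comparable to $z^{(n+1)/2}$. Hence $M(z)$ is comparable to $z^{(n+1)/2}\omega(z)$ for $z\le1$, and $M(2z)\le CM(z)$ for all $z>0$.

Put $X:=|k|-\ip ky\ge0$. Summing over $\{X<1\}$ and the sets $\{2^j\le X<2^{j+1}\}$, $j\ge0$, we get
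\[
\int(1+X^2)e^{-X}\phi\,dy\le CM(1/|k|)\le C\int e^{-X}\phi\,dy=Ce^{\Lambda(k)-|k|}.
\]
It remains to note that $V\le\int X^2d\mu_k$ and $E=|k|-\Lambda-\int X\,d\mu_k$.
\end{proof}

\section{Eventual $F$-concavity in $\cL$}
Fix $t,\lambda>0$, and let $\phi$ be supported in $\overline{B(0,R)}$. The function $v=-\log(\lambda e^{t\Delta}\phi)$ satisfies \eqref{hess}. Therefore, at $x=2tKe_1$, as $K\to\infty$,
\begin{equation}\label{far}
v=tK^2+O(K),\qquad\partial_1v=K+O(1),\qquad\frac{v\,\partial_1^2v}{(\partial_1v)^2}=\frac{1-s\Sigma_{11}}2+O(K^{-1}).
\end{equation}
The errors are uniform as long as $\lambda M_\phi$ stays in a compact subset of $(0,\infty)$.

\subsection{Proof of Theorem~\ref{T2}}
We write $\Lambda_\phi$ to display the dependence of $\Lambda$ on $\phi$.

\begin{lemma}\label{L5}
Every $\phi_0$ in a dense subset of $\cX$ is the limit, as $K\to\infty$, of a continuous curve $(\phi_K)_{K\ge1}$ in $\cX$ such that $\inf_{K\ge1}\partial_1^2\Lambda_{\phi_K}(Ke_1)>0$.
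\end{lemma}
\begin{proof}
By dilation, the functions $\phi_0\in\cX$ supported in some $\overline{B(0,1-2\delta)}$, $\delta>0$, are dense. Fix such a $\phi_0$. Choose a smooth, radial, log-concave $\zeta$ supported in $\overline{B(0,1)}$, with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,1-\delta)$. One can take the characteristic function of a ball convolved with the standard mollifier, since convolution preserves log-concavity \cite{P}. Set
\[
\phi_K:=\zeta\cdot(\phi_0*g_K),\qquad g_K(y):=c_nK^ne^{-K|y|},\qquad\int g_K\,dy=1.
\]
Then $0<M_{\phi_K}\le M_{\phi_0}$, and $\phi_K$ is radial and log-concave if $\phi_0$ is. So $(\phi_K)$ is a continuous curve in $\cX$, and $\phi_K\to\phi_0$ in $C^\infty$.

For $\phi_K$, the density of $\mu_{Ke_1}$ is proportional to
\[
\rho_K(y):=\zeta(y)\int q_K(y-z)\,d\nu_K(z),\qquad q_K(w):=K^{\frac{n-1}2}e^{-K(|w|-w_1)},
\]
where $\nu_K$ is the probability measure proportional to $e^{Kz_1}\phi_0(z)\,dz$. Write $w=(w_1,w')$. If $|w|\le2$, then $|w|-w_1\ge|w'|^2/4$. Hence $\int\rho_K(y_1,y')\,dy'\le C$ for all $y_1$.

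If $\delta/4\le w_1\le\delta/2$ and $|w'|\le\delta/(2\sqrt K)$, then $|w|<\delta$ and $K(|w|-w_1)\le\delta/2$. For such $w$ we also have $\zeta(z+w)=1$ for all $z\in\operatorname{supp}\nu_K$. Hence $\int\rho_K\,dy\ge c$.

Thus the law of $y_1$ under $\mu_{Ke_1}$ has a density bounded independently of $K$. Its variance $\partial_1^2\Lambda_{\phi_K}(Ke_1)$ is then bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
For $\phi\in\cX$ and $x=2tKe_1$ we have $\mu_{x,t}\ge e^{-1/(4t)}\mu_{Ke_1}$, so $\Sigma_{11}\ge e^{-1/(4t)}\partial_1^2\Lambda_\phi(Ke_1)$. If $\lambda e^{t\Delta}\phi$ is $F$-concave, then \eqref{far} and Lemma~\ref{L1} (1) give, for large $K$,
\begin{equation}\label{key}
\kappa_F(v(2tKe_1))\le\frac12-c\,\partial_1^2\Lambda_\phi(Ke_1)+\frac CK,
\end{equation}
with the same uniformity as in \eqref{far}.

We prove (1). Let $\cX_j$ be the set of $\phi\in\cX$ for which $U_d[\phi](\cdot,j)$ is $F$-concave. On $\cX$ we have $0<U_d[\phi](\cdot,j)<1$, and $F$ is continuous in $(0,1)$, so $\cX_j$ is closed. Suppose that it has an interior point. Then it contains a curve $(\phi_K)$ as in Lemma~\ref{L5} for all large $K$.

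The function $r(K):=-\log U_d[\phi_K](2jKe_1,j)$ is continuous and tends to infinity, so it takes every large value. By \eqref{key}, $\limsup_{K\to\infty}\kappa_F(r(K))<1/2$. This contradicts $\kappa_F^*\ge1/2$. Hence each $\cX_j$ is nowhere dense, and Baire's theorem gives (1).

We prove (2). By assumption, $\epsilon(K):=K^{-1}+\sup_{r\ge K}(1/2-\kappa_F(r))_+\to0$. The sets
\[
\mathcal O_j:=\big\{\phi\in\cX:\partial_1^2\Lambda_\phi(Ke_1)>\sqrt{\epsilon(K)}\text{ for some }K\ge j\big\}
\]
are open, and they are dense by Lemma~\ref{L5}. Let $\phi\in\bigcap_j\mathcal O_j$, and suppose that $\lambda e^{t\Delta}\phi$ is $F$-concave. Since $v(2tKe_1)\ge K$ for large $K$, \eqref{key} gives $-\epsilon(K)\le-c\sqrt{\epsilon(K)}+C\epsilon(K)$ along a sequence $K\to\infty$. This is impossible.
\end{proof}

\subsection{Proofs of Theorems~\ref{T1} and \ref{T3}}
\begin{proof}[Proof of Theorem~\ref{T1}]
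\underline{Step 1.} We prove sufficiency in (1) and (2). Choose $\kappa\in(0,1/2)$ and $r_1$ such that $\kappa_F<\kappa$ on $[r_1,\infty)$. For large $t$ we have $A(t)-\log M_\phi>0$, and \eqref{QN} gives $2\kappa Q\le2\kappa v/(1-sR^2)<v$. This is the first alternative of Lemma~\ref{L2} (2) at the points where $v\ge r_1$.

If $d<n/2$, there are no other points for large $t$, by \eqref{ham}. If $d=n/2$ and $v<r_1$, then \eqref{QN} gives $Q<v$ as soon as $sR^2r_1<-\log M_\phi$. Hence $N>0\ge2\sigma_F(v)$, which is the second alternative.

\smallskip\noindent
\underline{Step 2.} We prove necessity in (1) and (2). The condition $\kappa_F^*<1/2$ follows from Theorem~\ref{T2} (1). Let $d=n/2$ and $r>r_0:=-\log M_\phi>0$. Since $v(0,t)\to r_0$, for large $t$ there is $x_t$ with $v(x_t,t)=r$. At $x_t$ we have $p\to0$ by \eqref{ham}, so $N\to D(0)=r_0$ by Lemma~\ref{L3}. Lemma~\ref{L2} (1) yields $2\kappa_F(r)\le r/(r-r_0)$. Letting $M_\phi\uparrow1$, we obtain $\kappa_F(r)\le1/2$.

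\smallskip\noindent
\underline{Step 3.} We prove (3). Suppose that $U_d[\phi]$ is eventually $F$-concave. At $x(t,e_1)$, Lemma~\ref{L3} gives $v=t+A(t)+O(1)$ and $N=A(t)+O(1)$, while $Q\ge t$. Thus $2\sigma_F(v)\le\gamma\log v+O(1)$ by Lemma~\ref{L2} (1). As $t$ varies, $v$ takes every large value, so \eqref{some} holds.

Conversely, assume \eqref{some}, and let $\phi(y):=e^{-L}(1-|y|)_+^{2\gamma+1}$ with $L\ge1$. The factor $e^{-L}$ adds $L$ to $v$ and $N$, and leaves $p$ unchanged. By Lemmas~\ref{L3} and \ref{L4} and by \eqref{ham}, for $t\ge1$,
\[
N\ge\gamma\log\big(t(1+|p|^2)\big)+L-C,\qquad L-C\le v\le CLt(1+|p|^2),
\]
with $C$ independent of $L$. So $N-\gamma\log v\ge L-\gamma\log L-C$. For large $L$, \eqref{some} then gives $2\sigma_F(v)<N$ everywhere, and Lemma~\ref{L2} (2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Write the normalized solution as $e^{-v}$, so that $\min v=-\log\lambda>0$. If $t\ge R^2/(4\beta-2)$, then $1-sR^2\ge2(1-\beta)\ge0$. By \eqref{hess} and the first inequality in \eqref{ham},
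\[
v\nabla^2v\ge t|p|^2s(1-sR^2)I\ge(1-\beta)\,p\otimes p.
\]
Hence $v^\beta$ is convex.

If $t<R^2/(4\beta-2)$, choose $\rho\in(0,R)$ with $s\rho^2>2\beta-1$, and let $\Omega_\pm:=B(0,R)\cap\{\pm y_1>\rho\}$. For $K>0$, take $\phi=\chi_{\Omega_-}+\eta_K\chi_{\Omega_+}$, where $\eta_K\in(0,1)$ is such that $\mu_{2tKe_1,t}(\Omega_\pm)=1/2$. Then $\Sigma_{11}\ge\rho^2$. Both $M_\phi$ and $\|e^{t\Delta}\phi\|_{L^\infty}$ stay in a compact subset of $(0,\infty)$. By \eqref{far}, $v\,\partial_1^2v/(\partial_1v)^2<1-\beta$ at $2tKe_1$ for large $K$. So $v^\beta$ is not convex.
\end{proof}

\section{Eventual $F$-concavity for given data}
In this section $d<n/2$. Thus $\gamma>0$, and $\min_xv(x,t)\to\infty$ as $t\to\infty$.

\subsection{Proofs of Theorem~\ref{T4} (1), (2) and Corollary~\ref{C1}}
Set $S(t,k):=A(t)+D(k)-2\sigma_F(t|k|^2)$. Lower limits are taken as in the definition of $\Theta$.

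\begin{proposition}\label{P1}
Let $\phi\in\cL$.
\begin{itemize}
\item[\rm(1)] If $\liminf(S-\epsilon B)>0$ for some $\epsilon>0$, then $U_d[\phi]$ is eventually $F$-concave.
\item[\rm(2)] If $U_d[\phi]$ is eventually $F$-concave, then $\liminf(S+\epsilon B)\ge0$ for every $\epsilon>0$.
\end{itemize}
\end{proposition}
\begin{proof}
Under either hypothesis,
\begin{equation}\label{sig}
2\sigma_F(r)\le\gamma\log r+C\quad\text{for large }r.
\end{equation}
In (1) this follows by taking $k=e_1$, and in (2) from Theorem~\ref{T1} (3). For fixed $\eta\in(0,1)$, the bound $|\cE|\le C(1+|p|)$ shows that, as $t\to\infty$,
\begin{equation}\label{vp}
v=t|p|^2(1+o(1))\quad\text{uniformly for }|p|\ge\eta.
\end{equation}

We prove (1). Let $t$ be large. If $|p|\le\eta$, then $v\le2\eta^2t$ and $N\ge\gamma\log t-C$, with $C$ independent of $\eta$. By \eqref{sig}, we can fix $\eta$ so small that $2\sigma_F(v)<N$ at these points. If $|p|\ge\eta$, put $t':=v/|p|^2$. By \eqref{vp}, $A(t')-A(t)\to0$ uniformly. Lemma~\ref{L3} then gives
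\[
N-2\sigma_F(v)\ge S(t',p)-\frac CtB(p)-o(1)>0.
\]
We conclude by Lemma~\ref{L2} (2).

We prove (2). Let $t'$ and $t'|k|^2$ be large. If $|k|\le\eta$, then \eqref{sig} gives $S(t',k)\ge-2\gamma\log\eta-C$, which is positive once $\eta$ is fixed small enough. Let $|k|\ge\eta$. By \eqref{vp} and the intermediate value theorem, there is $t=t'(1+o(1))$ such that $v(x(t,k),t)=t'|k|^2$. At this point $Q\ge t|k|^2$. By Lemma~\ref{L3} and \eqref{BV},
\[
\frac{N^2}Q\le C\,\frac{1+A(t)^2+|k|^2+V(k)^2}{t|k|^2}\le o(1)+\frac CtB(k).
\]
Lemmas~\ref{L2} (1) and \ref{L3} now yield $S(t',k)\ge-o(1)-CB(k)/t$, uniformly for $|k|\ge\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4} \textup{(1), (2)}]
Since $B\le CV$, assertion (1) follows from Proposition~\ref{P1}. The proposition also gives both implications with $\theta=1/2$ whenever $B$ is bounded. This covers case (a).

In case (b), suppose either that $\Theta(1/2)>0$ or that $U_d[\phi]$ is eventually $F$-concave. It suffices to deduce that $B$ is bounded. In both situations $\Theta(1/4)\ge0$. Fixing a large $t$, and using \eqref{BV} and the assumption on $\sigma_F$, we obtain $V(k)\le C|k|$ for large $|k|$.

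If $n=1$, then $\Sigma_k=V(k)/|k|^2$. If $\phi$ is radial, the eigenvalues of $\Sigma_k$ are $V(k)/|k|^2$ and $|m_k|/|k|$. In either case $\|\Sigma_k\|\le C/|k|$ for $k\ne0$. For $|k|\ge4$ and $q=\pm|k|^{1/2}e_i$, Taylor's formula gives
\[
\log\int e^{\ip q{y-m_k}}d\mu_k=\Lambda(k+q)-\Lambda(k)-\ip q{\nabla\Lambda(k)}\le C.
\]
Hence $\int|y-m_k|^4d\mu_k\le C|k|^{-2}$, and $B(k)\le2|k|^2\int|y-m_k|^4d\mu_k\le C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
By \eqref{examples}, $S=A(t)+D(k)$ for $F=\Psi_{1/2}$, and
\[
S=\Big(\gamma-\frac12\Big)\log(4\pi t)+D(k)-\log|k|+\frac32+o(1)\quad\text{for }F=H.
\]
In the first case $\Theta(1/2)$ equals $\infty$ if $D$ is bounded below, and $-\infty$ otherwise. In the second case the same holds with $D-\log|k|$ in place of $D$ if $\gamma>1/2$, while $\Theta(1/2)=D_*+3/2$ if $\gamma=1/2$. Theorem~\ref{T4} (2)(b) gives (1) and (2). Assertion (3) follows from Theorem~\ref{T1} (3).
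\end{proof}

\subsection{Proof of Theorem~\ref{T4} (3)}
Set $\alpha:=(n+1)/2$ and $\omega(z):=\exp(-\sqrt{8\alpha\log(1/z)})$. Let $\phi=\phi_1+\phi_2$, where
\[
\phi_1:=\chi_{B(2e_1,1)},\qquad\phi_2(y):=\lambda\,\omega(1-|y+2e_1|)\,\chi_{B(-2e_1,1)}(y).
\]
Denote by $\Lambda_i,E_i,V_i$ the quantities associated with $\phi_i$, and put $L:=\log|k|$. By Lemma~\ref{L4}, $V_1$ and $V_2$ are bounded, and
\[
E_1=\alpha L+O(1),\qquad E_2=\alpha L+\sqrt{8\alpha L}-\log\lambda+O(1),
\]
with errors independent of $\lambda$. Fix $\lambda$ so large that $0\le E_2-E_1\le\sqrt{8\alpha L}-2$ for large $|k|$.

\smallskip\noindent
\underline{Step 1.} Let $\vartheta:=e^{\Lambda_1-\Lambda}$ and $u:=\Lambda_1-\Lambda_2$. Since $\ip k{\nabla\Lambda_i}=E_i+\Lambda_i$, we have
\begin{align*}
E&=\vartheta E_1+(1-\vartheta)E_2+\vartheta\log\vartheta+(1-\vartheta)\log(1-\vartheta),\\
V&=\vartheta V_1+(1-\vartheta)V_2+\frac{(E_1-E_2+u)^2}{4\cosh^2(u/2)}.
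\end{align*}
As $|u|\le2\cosh(u/2)$, it follows that $E\ge\alpha L-C$ and $V\le2\alpha L+C$ for large $|k|$. Thus $D$ is bounded below, and $\Theta(1/2)=\infty$.

\smallskip\noindent
\underline{Step 2.} Fix $t\ge R^2=9$. As $\rho\to\infty$, the measure $\mu_{\pm\rho e_1,t}$ concentrates on $B(\pm2e_1,1)$. Since $n\ge2$, every large sphere $\{|x|=\rho\}$ therefore contains a point at which $\mu_{x,t}$ gives each of the two balls mass $1/2$. We apply \eqref{two} at such a point, where $|w|\ge2$, and evaluate the quantities above at $k=p$.

Since $e^{-1}\mu_p\le\mu_{x,t}\le e\mu_p$, we have $u=O(1)$. Since in addition $V_i$ is bounded, the conditional means of $\ip py$ on the $i$-th ball under these two measures differ by $O(1)$. Therefore
\[
|\ip pw|=|E_1-E_2|+O(1)=\sqrt{8\alpha L}+O(1).
\]
By Lemma~\ref{L3}, $\cE\le E(p)+C(1+\sqrt{V(p)})\le\alpha L+O(\sqrt L)$. Hence
\[
N\le A(t)+\alpha L-\frac{\alpha L}{1-s}+O(\sqrt L)\to-\infty\quad\text{as }\rho\to\infty.
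\]
By Lemma~\ref{L2} (1), $1/2$-log-concavity requires $N\ge0$. So it fails at every $t\ge9$.\qed

\subsection{Proof of Theorem~\ref{T5}}
\underline{Step 1.} We prove sufficiency. Let $\phi\in\cL_S$, let $|k|$ be large, and set $X(y):=\max_{z\in\overline\Omega}\ip k{z-y}\ge0$. The interior ball condition at a maximizer $z$ gives $\int e^{-X}\phi\,dy\ge c|k|^{-(n+1)/2}$, uniformly in $k/|k|$. For $\ell:=(\frac{n-1}2+\epsilon)\log|k|$ with $\epsilon>0$, we obtain
\[
\int_{\{X>\ell\}}X^2d\mu_k\le C|k|^{\frac{n+1}2}|k|^{-1}\int_\ell^\infty z^2e^{-z}dz\to0\quad\text{as }|k|\to\infty.
\]
Thus $V(k)\le\int(X-\ell/2)^2d\mu_k\le\ell^2/4+o(1)$. Since $\epsilon$ is arbitrary,
\[
\limsup_{|k|\to\infty}\frac{V(k)}{(\log|k|)^2}\le\frac{(n-1)^2}{16}.
\]
For large $t$, \eqref{ham} gives $A(t)+\cE\ge0$ and $|p|^2\le v$, and Lemma~\ref{L3} gives $\cV\le(1+C/t)V(p)$. Hence, for every $\epsilon>0$ and all large $t$,
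\[
N\ge-\Big(\frac{(n-1)^2}{128}+\epsilon\Big)(\log v)^2\quad\text{in }\R^n.
\]
Under \eqref{smooth}, the right-hand side exceeds $2\sigma_F(v)$ if $\epsilon$ is small and $t$ is large. Lemma~\ref{L2} (2) applies.

\smallskip\noindent
\underline{Step 2.} We construct the domain. Let $\Gamma:=\{y:y_n=0,\ |y+2e_1|\le1\}$. Choose a bounded smooth domain $\Omega\subset\{y_n<0\}$ such that
\begin{itemize}
\item $\overline\Omega\cap\{y_n=0\}=\{0\}\cup\Gamma$;
\item $\Omega$ coincides with $B(-e_n,1)$ near $0$;
\item $\Omega$ contains $\{y-\tau e_n:y\in\Gamma,\ 0<\tau<\tau_0\}$ for some $\tau_0>0$.
\end{itemize}
For instance, take the region below the graph of a suitable smooth nonpositive function with zero set $\{0\}\cup\Gamma$, closed off smoothly from below. Put $\Omega_1:=\Omega\cap\{y_1>-1/2\}$ and $\Omega_2:=\Omega\setminus\Omega_1$. Let $\phi$ be any positive multiple of $\chi_\Omega$, and fix $t\ge R^2$.

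Let $r$ be large, $L:=\frac12\log r$, and $0\le b\le2nL$. Consider $x=2tk$ with $k=be_1+Ke_n$ and $K\ge0$. We have $v=t|k|^2+O(1+|k|)$, and $\partial_nv=s(x_n-m_n)>0$. So the equation $v=r$ determines $K$ as a continuous function of $b$, and $\log K=L+O(1)$. All estimates below are uniform in $b$ as $r\to\infty$.

Let $I_i:=\int_{\Omega_i}e^{\ip ky}dy$. Outside any fixed neighborhood of $\{0\}\cup\Gamma$, the integrand is at most $e^{-cK}$. Near $0$ we use Lemma~\ref{L4} for the ball $B(-e_n,1)$, noting that $|k|-K\to0$. Near $\Gamma$ we use $\max_\Gamma y_1=-1$ and the third property of $\Omega$. This gives
\[
\log I_1=-\frac{n+1}2L+O(1),\qquad\log I_2=-L-b+o(L).
\]
The ratio $\mu_{x,t}(\Omega_1)/\mu_{x,t}(\Omega_2)$ is comparable to $I_1/I_2$. It is small for $b=0$ and large for $b=2nL$. Choose $b$ so that it equals $1$. Then $b=\frac{n-1}2L+o(L)$.

\smallskip\noindent
\underline{Step 3.} We prove necessity. Let $m^{(i)}$ be the conditional mean of $\mu_{x,t}$ on $\Omega_i$, and $w:=m^{(1)}-m^{(2)}$. The localization in Step~2 shows that $m^{(1)}\to0$ and $\operatorname{dist}(m^{(2)},\Gamma)\to0$. Together with the moment bound in Lemma~\ref{L4}, it also shows that $\ip k{m^{(1)}}=O(1)$. Moreover, $\ip k{m^{(2)}}\le b\,m_1^{(2)}\le-b+o(L)$, and $p=k+O(1)$. Hence
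\[
|w|\ge1-o(1),\qquad\ip pw\ge\frac{n-1}2L-o(L).
\]
By Lemma~\ref{L3}, $\cE\le\ip km-\Lambda(k)+C\le bR-\log I_1+C\le CL$. It follows from \eqref{QN} and \eqref{two} that
\[
N\le-\frac{(n-1)^2-o(1)}{32(4-s)}(\log r)^2.
\]
Suppose that $U_d[\phi](\cdot,t)$ is $F$-concave. Lemma~\ref{L2} (1) gives $2\sigma_F(r)\le rN/(r-N)$, and the right-hand side is increasing in $N<r$. Therefore
\[
\limsup_{r\to\infty}\frac{\sigma_F(r)}{(\log r)^2}\le-\frac{(n-1)^2}{64(4-s)}<-\frac{(n-1)^2}{256}.
\]
So if \eqref{smooth} fails, then $U_d[\phi](\cdot,t)$ is not $F$-concave for any $t\ge R^2$.\qed

\end{document}
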